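\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\barG}{\overline{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{Canonical Representation of\\ Proper Circular-Arc and Concave-Round\\ Graphs in Logspace: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of K\"obler, Kuhnert, and Verbitsky:
a canonical circular-arc model of a concave-round graph can be computed in
logspace, and this model is proper whenever the graph has a proper model.
The original proof rests on the canonization of interval hypergraphs and on
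several structure theorems for circular-arc graphs. The only outside result
in our proof is Reingold's algorithm for undirected connectivity.

The main step reduces the canonization of concave-round graphs to that of
graphs with color classes of size at most two. The arcs are then obtained by
explicit formulas from a circular order of the vertices.
\end{abstract}

\section{Introduction}

An \emph{arc representation} of a graph assigns distinct arcs of a circle to
the vertices so that two vertices are adjacent exactly when their arcs meet.
The set of these arcs is an \emph{arc model} of the graph. The model and the
representation are \emph{proper} if no arc contains another. Graphs with an arc
model are called \emph{circular-arc (CA)} graphs, and those with a proper one
are called \emph{PCA} graphs. A graph is \emph{concave-round}~\cite{BHY00} if its
vertices can be placed on a circle so that every closed neighborhood is
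consecutive. Tucker~\cite{Tucker71} showed that this class lies between the PCA
graphs and the CA graphs.

An algorithm computes \emph{canonical} representations if it produces the same
model for any two isomorphic graphs. The main theorem of K\"obler, Kuhnert, and
Verbitsky~\cite[Theorem~5.1]{KKV16} says that this can be done in logspace for
concave-round graphs, with proper models for PCA graphs. We give a simpler proof
of this theorem, which appears below as Theorem~\ref{thm:main}.

The proof starts from the following observation. Fix a vertex~$p$ of a
concave-round graph. The closed neighborhoods that contain that of~$p$ form two
chains, one on each side of~$p$, so at most two of them have any given size.
Suppose that no two vertices have the same closed neighborhood. If we can number
enough vertices~$p$, then we can describe every vertex by such a number and by
its degree, and each description fits at most two vertices. Graphs with color
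classes of size at most two are easy to canonize. The numbering comes from an
auxiliary graph that consists of at most two paths or cycles.

\subparagraph*{Comparison with previous work.}\mbox{}

\smallskip

\emph{Earlier proofs.}\quad
The proof in~\cite{KKV16} calls the logspace algorithms of~\cite{KKLV11} for
canonizing interval hypergraphs and convex graphs. These decompose the input
into a tree of overlap components and use both Reingold's connectivity
algorithm~\cite{Reingold08} and Lindell's tree canonization~\cite{Lindell92}.
The proof also quotes Tucker's theorem that non-co-bipartite concave-round
graphs are PCA, his conversion of tight models into proper ones~\cite{Tucker71},
his description of the co-bipartite case~\cite{Tucker74}, and a uniqueness
theorem for circular orders~\cite{DHH96,KKV17}. Of all these results we keep
only Reingold's. We need no decomposition tree and no tree canonization, and we
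prove the structural facts that we use.

Later logspace algorithms for other classes of CA
graphs~\cite{Helly16,Chandoo16,Chandoo17} reduce to the canonization of interval
matrices, which again goes through trees. The linear-time isomorphism test for
concave-round graphs of Curtis et al.~\cite{Curtis13} works with PC trees.

\medskip

\emph{Borrowed ideas.}\quad
From~\cite{KKV16} we take the plan of first labeling the graph canonically and
then representing the labeled graph, and the use of set differences to enforce
tightness. Section~\ref{s:orders} applies the lexicographic method of Hell and
Huang~\cite{HH95} to the constraints on ordered pairs studied by
McConnell~\cite{McC04}. The structural facts in Section~\ref{s:models} are known
from~\cite{Tucker71,Tucker74,KKV16}, and the two models built there are Tucker's,
with explicit offsets that make them proper. Jenner et al.~\cite{JKMT03} reduced
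isomorphism of graphs with color classes of size two to undirected connectivity;
Lemma~\ref{lem:two} is a canonization version of their result. Chains of nested
neighborhoods also appear in the description of biconvex graphs by Abbas and
Stewart~\cite{AS00}. To our knowledge, the reduction to color classes of size
two in Section~\ref{s:canon} is new.

\section{Basic definitions}\label{s:defs}

Let $G$ be a graph with vertex set~$V$, where $n=|V|\ge1$, and let $\barG$ be its
complement. We call $G$ \emph{co-bipartite} if $\barG$ is bipartite. The closed
neighborhood~$N[v]$ consists of~$v$ and its neighbors. We mostly work with the
sets of non-neighbors
\[
 M(v)=V\setminus N[v].
\]
Thus $v\notin M(v)$, and $u\in M(v)$ if and only if $v\in M(u)$. Two vertices
$u$ and~$v$ are \emph{twins} if $M(u)=M(v)$.

A \emph{canonical labeling} algorithm computes a bijection
$\lambda\colon V\to\{1,\dots,n\}$ such that the relabeled graph~$\lambda(G)$,
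the \emph{canonical form}, depends only on the isomorphism type of~$G$. For
vertex-colored graphs, the colors are tuples of integers. They are preserved by
isomorphisms and are part of the canonical form.

Suppose that $V$ is circularly ordered. We write $x+1$ for the successor of~$x$
and $[x,y]$ for the \emph{arc} that runs forward from~$x$ to~$y$. A round bracket
excludes the corresponding end. The sets $\emptyset$ and~$V$ also count as arcs,
so the complement of an arc is an arc. For $x\ne y$, an arc containing $x$
and~$y$ contains $[x,y]$ or $[y,x]$, and an arc avoiding $x$ and~$y$ lies in
$(x,y)$ or in $(y,x)$.

A \emph{hypergraph}~$\calH$ on~$V$ is a set of subsets of~$V$, its
\emph{hyperedges}. A \emph{CA order} of~$\calH$ is a circular order of~$V$ in
which all hyperedges are arcs. An \emph{interval order} is a linear order in
which they are all intervals. Hence $G$ is concave-round if and only if the
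hypergraph $\calM(G)=\{M(v):v\in V\}$ has a CA order.

An arc $B\ne\emptyset$ lies \emph{strictly inside} an arc $A\ne V$ if
$B\subseteq A$ and $B$ contains neither end of~$A$. This happens exactly when
$A\setminus B$ is not an arc. A CA order is \emph{tight} if no hyperedge lies
strictly inside another. So the tight CA orders of~$\calH$ are the CA orders of
$\calH\cup\{A\setminus B:A,B\in\calH\}$.

We describe arc models by closed arcs on a real circle. To get a model on a
discrete circle, keep the endpoints of the arcs and one point between any two
consecutive endpoints. This changes no intersection and no inclusion.

Reingold's theorem~\cite{Reingold08} states that one can decide in logspace
whether two vertices of an undirected graph are joined by a path. It lets us
find connected components and, by applying it to the bipartite double cover,
test bipartiteness. We also use that logspace functions are closed under
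composition and that sorting is possible in logspace.

\subparagraph*{Roadmap.}
Section~\ref{s:orders} finds a CA order of a hypergraph, and
Section~\ref{s:models} turns a CA order of~$\calM(G)$ into an arc representation
of~$G$. Neither step has to be canonical. Section~\ref{s:canon} supplies the
canonical labeling and completes the proof.

\section{CA orders of hypergraphs}\label{s:orders}

\begin{theorem}\label{thm:order}
There is a logspace algorithm that finds a CA order of a given hypergraph or
reports that none exists. The same holds for tight CA orders.
\end{theorem}

\begin{proof}
The second statement follows from the first by adding all differences of
hyperedges. Following Tucker~\cite{Tucker71}, fix a vertex and complement every
hyperedge that contains it. This does not change the CA orders, and cutting a CA
order at the fixed vertex now gives an interval order. Conversely, every interval
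order closes up to a CA order. So it suffices to find an interval order of a
hypergraph~$\calH$ on $\{1,\dots,n\}$.

Let $\Gamma$ be the following undirected graph on the ordered pairs of distinct
vertices. Whenever a hyperedge~$E$ contains $a$ and~$a'$ but not~$c$, join
$(a,c)$ to $(a',c)$, and join $(c,a)$ to $(c,a')$. The set~$E$ is an interval
exactly when each $c\notin E$ precedes all of~$E$ or follows all of~$E$.
Therefore a linear order, viewed as a set of pairs, is an interval order if and
only if it is a union of components of~$\Gamma$.

Assume that an interval order exists. Then no component contains both $(a,b)$
and~$(b,a)$. Give the pair $(a,b)$ the weight $2^a+2^b$, so that each component
has a unique lightest pair. Write
\[
 a\to b\quad\text{if the lightest pair $(x,y)$ in the component of $(a,b)$ has $x<y$.}
\]
Reversing all pairs is an automorphism of~$\Gamma$. Hence exactly one of
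$a\to b$ and $b\to a$ holds. The relation~$\to$ is a union of components, so it
is an interval order unless it has a directed triangle.

Let $a\to b\to c\to a$ be a triangle. We claim that replacing $(a,b)$ by a
neighbor in~$\Gamma$ gives a triangle again. Suppose that the neighbor is
$(a',b)$, where $a,a'\in E$ and $b\notin E$. Then $c\notin E$, since otherwise
$a\to b$ would force $c\to b$. Thus $c\to a$ forces $c\to a'$, and we have
$a'\to b\to c\to a'$. A neighbor $(a,b')$ is handled symmetrically. By induction,
we may replace $(a,b)$ by any pair in its component. Now take a triangle for
which $2^a+2^b+2^c$ is least. Each of its three pairs is the lightest in its
component. This gives $a<b<c<a$, a contradiction.

Weights are compared by looking first at the larger and then at the smaller
entries, so Reingold's algorithm computes~$\to$ in logspace. We check whether
$\to$ is well defined and is an interval order. If it is not, then no interval
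order exists.
\end{proof}

\section{From CA orders to arc representations}\label{s:models}

\begin{theorem}\label{thm:model}
Given a graph~$G$ and a CA order of~$\calM(G)$, an arc representation of~$G$ can
be computed in logspace. It is proper if the order is tight or if $G$ is not
co-bipartite.
\end{theorem}

We say that the order has a \emph{gap} after~$x$ if $M(x)\cap M(x+1)=\emptyset$.
The construction depends on whether there is a gap.

\begin{lemma}\label{lem:gap}
Fix a CA order of~$\calM(G)$.
\begin{enumerate}
\item If there is a gap, then cutting the circle there gives an interval order
of~$\calM(G)$, and $V$ splits into cliques $U$ and~$W$ with $M(w)\ne\emptyset$
for all $w\in W$. In particular, $G$ is co-bipartite.
\item If there is no gap, then $[v,y]\subseteq N[v]$ holds if and only if
$[v,y]\subseteq N[y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If there is a gap after~$x$, then no arc~$M(v)$ contains both $x$ and~$x+1$.
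So every $M(v)$ becomes an interval, and it lies entirely on one side of~$v$.
Let $W$ consist of the vertices that have an earlier non-neighbor, and let
$U=V\setminus W$. Of two non-adjacent vertices, the earlier is in~$U$ and the
later is in~$W$.

2. Since there is no gap, all sets~$M(z)$ are non-empty. By symmetry it suffices
to prove one implication. Suppose that $[v,y]\subseteq N[v]$ but $M(y)$ meets
$[v,y]$. The arc~$M(y)$ avoids $v$ and~$y$, so it lies in $(v,y)$. Hence for
every $z\in(y,v]$ the arc~$M(z)$ avoids $y$ and~$z$, and so
\[
 M(z)\subseteq(y,z)\quad\text{or}\quad M(z)\subseteq(z,y).
\]
For $z=y+1$ the second alternative holds, as $(y,z)$ is empty. It passes from
$z$ to~$z+1$ because $M(z+1)$ meets~$M(z)$. We arrive at
$M(v)\subseteq(v,y)\subseteq N[v]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
\emph{There is no gap.}\quad
Let $A_v=[v,v^+]$ be the longest arc that starts at~$v$ and lies in~$N[v]$. If
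$u$ and~$v$ are adjacent, then $N[v]$ contains $[v,u]$ or $[u,v]$. In the first
case $u\in A_v$. In the second case $v\in A_u$ by Lemma~\ref{lem:gap}.2.
Conversely, if $A_u$ and~$A_v$ meet, then one contains the start of the other, so
$u$ and~$v$ are adjacent. Thus the arcs~$A_v$ represent~$G$.

Suppose that $A_u\subseteq A_v$. Lemma~\ref{lem:gap}.2 gives
$[u,v^+]\subseteq[v,v^+]\subseteq N[v^+]$, and a second application gives
$[u,v^+]\subseteq N[u]$. Hence $u^+=v^+$. We therefore get a proper model by
extending shorter arcs further than longer ones. Identify $V$ with the integer
points of the circle $\bbR/n\bbZ$, in the given order, and set
\[
 \alpha(v)=\bigl[\,v,\ v^++1-|A_v|/n\,\bigr].
\]
No arc gains an integer point, so no new intersection or inclusion arises.

\smallskip

\emph{There is a gap.}\quad
By Lemma~\ref{lem:gap}.1, this case occurs only for co-bipartite~$G$. Let
$u_1,\dots,u_k$ be the vertices of~$U$ in the interval order. For $w\in W$ we
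have $M(w)=\{u_i:a_w\le i\le b_w\}$ with $1\le a_w\le b_w\le k$. Sort $W$ by
increasing $a_w+b_w$, and let $t_w=j/(n+1)$ for the $j$-th vertex~$w$. On the
circle $\bbR/(2k+2)\bbZ$ set
\[
 \alpha(u_i)=[\,i,\ i+k+1\,],\qquad
 \alpha(w)=[\,b_w+k+1+t_w,\ a_w-1+t_w\,].
\]
These arcs are distinct. Those of~$U$ contain $k+1$ but not~$0$, and those
of~$W$ contain $0$ but not~$k+1$. Moreover, $\alpha(w)$ meets~$\alpha(u_i)$ exactly
when $i<a_w$ or $i>b_w$. So $\alpha$ represents~$G$.

The arcs of~$U$ have equal length. Hence an inclusion between two arcs must have
the form $\alpha(v)\subseteq\alpha(w)$ with distinct $v,w\in W$, and then
\[
 a_v+t_v\le a_w+t_w\quad\text{and}\quad b_v+t_v\ge b_w+t_w.
\]
If $t_v>t_w$, then $a_v<a_w$ and $a_v+b_v\ge a_w+b_w$. If $t_v<t_w$, then
$b_v>b_w$ and $a_v+b_v\le a_w+b_w$. In both cases $a_v<a_w\le b_w<b_v$. Thus
$M(w)$ lies strictly inside~$M(v)$, and the order is not tight.

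Both constructions need only counting and sorting, so they run in logspace.
\end{proof}

\begin{lemma}\label{lem:tight}
If $G$ is a PCA graph, then $\calM(G)$ has a tight CA order.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$. In a proper representation~$\alpha$, no arc is then
empty or the whole circle, and the start points are distinct. Order the vertices
circularly by their start points. Fix~$v$ and regard the complement
of~$\alpha(v)$ as a line segment~$S$. The set~$M(v)$ consists of the vertices
whose arcs lie in~$S$.

Let the arcs of $x,y,z$ start in~$S$ in this order, where $x,z\in M(v)$. Since
$\alpha$ is proper, they also end in this order. Hence $y\in M(v)$, which shows
that $M(v)$ is an arc. Suppose in addition that $x,z\notin M(w)$ and $y\in M(w)$.
Then $\alpha(w)$ avoids~$\alpha(y)$ but contains points of~$S$ on both sides of
it. So $\alpha(w)$ strictly contains~$\alpha(v)$, which is impossible. Therefore
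$M(v)\setminus M(w)$ is an arc as well.
\end{proof}

\begin{corollary}\label{cor:repr}
There is a logspace algorithm that computes an arc representation of a given
concave-round graph, and a proper one if the graph is PCA. Both classes can be
recognized in logspace.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:order} to look for a tight CA order of~$\calM(G)$ and,
failing that, for any CA order. Then apply Theorem~\ref{thm:model}. By that
theorem and Lemma~\ref{lem:tight}, the first attempt succeeds exactly for PCA
graphs.
\end{proof}

\section{Canonical arc representations of graphs}\label{s:canon}

\begin{theorem}[K\"obler, Kuhnert, and Verbitsky~\cite{KKV16}]\label{thm:main}
Canonical arc representations of concave-round graphs can be computed in
logspace, in such a way that every PCA graph receives a proper representation.
\end{theorem}

In view of Corollary~\ref{cor:repr}, what remains is to compute a canonical
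labeling. We reduce this task to the following one.

\begin{lemma}\label{lem:two}
Vertex-colored graphs whose color classes have at most two vertices can be
canonically labeled in logspace.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_m$ be the classes, sorted by color. We label the vertices class
by class, so we only have to choose the first vertex in each class of size two.
Join distinct indices $i$ and~$j$ if $|V_i|=|V_j|=2$ and the edges between $V_i$
and~$V_j$ form a perfect matching. Take the lexicographically first spanning
forest of this graph: as in~\cite{NT95}, an edge is kept if its ends are not
connected by smaller edges.

Let $T$ be a tree of the forest whose classes have size two, possibly a single
node. The matchings along~$T$ form two disjoint copies of~$T$, each with one
vertex from every class of~$T$. The \emph{profile} of a vertex lists its numbers
of neighbors in $V_1,\dots,V_m$. For each copy, write down the profiles of its
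vertices in the order of their colors. The copy with the lexicographically
smaller list supplies the first vertices. In case of a tie we take either copy.
All of this needs only counting and connectivity queries.

Apart from the ties, the construction commutes with isomorphisms. So it suffices
to show that, in case of a tie, swapping the two vertices in every class of~$T$
is an automorphism. Let $i\in T$ and $j\ne i$. The two vertices of~$V_i$ have
equally many neighbors in~$V_j$. If $j\notin T$, they have the same neighbors
there, since otherwise $i$ and~$j$ would be joined. If $j\in T$, the bipartite
graph between $V_i$ and~$V_j$ is regular. It is then empty, complete, or a
perfect matching, and swapping both pairs preserves it. An edge inside~$V_i$ is
preserved too.
\end{proof}

The next lemma is the source of the small color classes.

\begin{lemma}\label{lem:chains}
Let $G$ be a twin-free concave-round graph. For every vertex~$p$ and every
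number~$d$, at most two vertices~$v$ satisfy $M(v)\subseteq M(p)$ and $|M(v)|=d$.
\end{lemma}

\begin{proof}
Fix a CA order of~$\calM(G)$. Every such~$v$ lies in the arc~$N[p]$, because
$p\notin M(v)$. So $N[p]$ contains $[p,v]$ or $[v,p]$. Among three such vertices,
two lie on the same side of~$p$, say $v\in[p,w]\subseteq N[p]$ with $v\ne w$.
Let $x\in M(w)\subseteq M(p)$. The arc~$M(x)$ contains $p$ and~$w$, and it avoids
the vertex~$x$, which lies outside $[p,w]$. Hence $M(x)$ contains $[p,w]$, and so
$x\in M(v)$. Thus $M(w)\subseteq M(v)$. Both sets have size~$d$, so $v$ and~$w$
are twins, a contradiction.
\end{proof}

To use this lemma, we have to number suitable sets~$M(p)$ without referring to a
particular CA order. Let $\calH$ be a hypergraph on~$V$. Call two distinct
hyperedges $A$ and~$B$ \emph{close} if $A\cap B\ne\emptyset$ and $A\cup B\ne V$.
A third hyperedge~$C$ is \emph{between} them if
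$A\cap B\subseteq C\subseteq A\cup B$. The \emph{link graph}~$L(\calH)$ has the
hyperedges as its nodes. Two of them are adjacent if they are close and no
hyperedge is between them.

\begin{lemma}\label{lem:link}
Close hyperedges lie in the same component of~$L(\calH)$. If $\calH$ has a tight
CA order, then every component of~$L(\calH)$ is a path or a cycle.
\end{lemma}

\begin{proof}
Let $A$ and~$B$ be close but not adjacent, and let $C$ be between them. Then $C$
is close to both, and the symmetric differences $A\triangle C$ and $C\triangle B$
are smaller than $A\triangle B$. The first statement follows by induction.

Now fix a tight CA order. If $B$ is close to~$A$, then both are intervals of the
arc $A\cup B\ne V$, and neither lies strictly inside the other. So $B$ arises
from~$A$ by moving the two ends in the same direction within $A\cup B$, where one
end may stay in place. If $A$ had three neighbors, then two of them, $B$
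and~$C$, would use the same direction, say forward. Cut the circle just before
the start of~$A$. The three arcs become intervals $[a,a']$, $[b,b']$, and
$[c,c']$. By tightness we may assume that $a\le b\le c$ and $a'\le b'\le c'$.
Since $A$ meets~$C$, this puts $B$ between the adjacent nodes $A$ and~$C$, a
contradiction. Hence all degrees are at most two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep one vertex~$v$ from each class of twins and record the size~$\mu(v)$ of its
class. The remaining graph~$G$ is twin-free and concave-round. A canonical
labeling of~$G$, colored by~$\mu$, yields one of the input graph: replace each
vertex by its class, in any order.

We split the vertex set of~$G$ into \emph{blocks}. For each block~$X$ we choose
a hypergraph $\calH_X\subseteq\{M(p):p\in X\}$ on~$V$ with two properties:
\begin{enumerate}
\item[(a)] for every $v\in X$, some hyperedge of~$\calH_X$ contains~$M(v)$;
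\item[(b)] $L(\calH_X)$ has at most two components, each a path or a cycle.
\end{enumerate}
Property~(a) will be immediate in both cases below.

\smallskip

\emph{Non-co-bipartite graphs.}\quad
The blocks are the components of~$G$, and $\calH_X=\{M(p):p\in X\}$. By
Theorem~\ref{thm:model} and Lemma~\ref{lem:tight}, $\calM(G)$ has a tight CA
order. By Lemma~\ref{lem:gap}.1, this order has no gap. Let $u,v\in X$ be
adjacent, so that $N[u]$ contains $[u,v]$ or $[v,u]$. For consecutive vertices
$x,x+1$ of that arc, the sets $M(x)$ and $M(x+1)$ meet and both avoid~$u$. So
they are close. By Lemma~\ref{lem:link}, $L(\calH_X)$ is a single path or cycle.

\smallskip

\emph{Co-bipartite graphs.}\quad
The blocks are the components of~$\barG$, and $\calH_X$ consists of the
inclusion-maximal sets in $\{M(p):p\in X\}$. As none of these contains another,
any CA order of~$\calM(G)$ is tight for~$\calH_X$. If $|X|=1$, then (b) is
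trivial. Otherwise let $U$ and~$W$ be the two sides of the connected bipartite
graph~$\barG[X]$. The sets~$M(u)$ with $u\in U$ are non-empty subsets of~$W$, and
their intersection graph is connected. It stays connected when we keep only the
maximal sets. Distinct subsets of~$W$ that meet are close, so these maximal sets
lie in one component of~$L(\calH_X)$ by Lemma~\ref{lem:link}. The same holds for
the other side, and the second part of that lemma gives~(b).

\smallskip

\emph{Canonical labeling.}\quad
A \emph{traversal} of~$\calH_X$ lists the components of~$L(\calH_X)$ one after
the other, in either order. A path is listed from one of its ends, and a cycle
from any node in either direction. By~(b), a traversal is specified by a constant
number of nodes, so we can generate all traversals in logspace.

Given a traversal, color each $v\in X$ with the triple
\[
 \bigl(i,\ |M(v)|,\ \mu(v)\bigr),
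\]
where $i$ is the position of the first listed set that contains~$M(v)$. This
position exists by~(a). By Lemma~\ref{lem:chains}, each color occurs at most
twice. So Lemma~\ref{lem:two} gives a canonical form of the colored
graph~$G[X]$. Let $F_X$ be the lexicographically least of these forms over all
traversals, and keep a labeling of~$X$ that produces it. Sort the blocks
by~$F_X$, breaking ties arbitrarily, and concatenate their labelings.

This labeling of~$G$ is canonical. Indeed, an isomorphism that preserves~$\mu$
maps blocks to blocks and traversals to traversals, and it preserves the
corresponding colorings. Hence it preserves the multiset of the forms~$F_X$.
This multiset determines the labeled graph and the values of~$\mu$, because
between different blocks there are no edges in the non-co-bipartite case and all
edges in the co-bipartite case.

\smallskip

\emph{Arc representation.}\quad
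Let $\lambda$ be the resulting canonical labeling of the input graph. Run the
algorithm of Corollary~\ref{cor:repr} on the canonical form, obtaining a
representation~$\alpha$, and output $\alpha\circ\lambda$. The model depends only
on the canonical form, and it is proper if the input graph is PCA. The whole
algorithm is a composition of a constant number of logspace procedures.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} needs no more than counting, sorting, and undirected
connectivity. We can do without tree canonization because adjacency is symmetric:
in Lemma~\ref{lem:chains}, one circular order controls both the rows and the
columns of the adjacency matrix. General hypergraphs with a CA order have no such
symmetry and can encode arbitrary trees. Our argument therefore does not replace
the canonization of these hypergraphs or of co-convex graphs in~\cite{KKV16}, and
we have not considered the Star System Problem treated there. We leave open
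whether Theorem~\ref{thm:main} has an equally short proof that also avoids
Reingold's algorithm.

\end{document}
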